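\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
{3.25ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\U{\mathbb U}\def\E{\mathbf E}\def\Prob{\mathbf P}
\def\ve{\varepsilon}\def\what{\widehat}
\def\var{\operatorname{var}}\def\wind{\operatorname{wind}}
\def\dist{\operatorname{dist}}\def\diam{\operatorname{diam}}
\def\ind{\operatorname{ind}}
\def\pf#1{\medskip\noindent{\bf #1} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\centerline{\large\bf Sharp Stability of Hulls of Curves}
\bigskip
\begin{center}
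Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\gamma$ be a closed curve in $\C^n$ of $p$-variation at most one, $1\le p<2$. It is proved that if two rectifiable simple closed curves with nontrivial polynomial hulls are uniformly within $\ve$ of $\gamma$, then the Hausdorff distance between their hulls is at most $C(\log(1/\ve))^{-1/p}$. This rate is optimal for every such $p$. The hulls can fail to converge when $p=2$, and also when $\gamma$ is a simple closed curve of Hausdorff dimension one. For a rationally convex simple closed curve, all possible limits of the hulls are determined.
\end{abstract}

\section{Introduction.}
By work of Alexander \cite{A1,A2} and Lawrence \cite{Law}, a rectifiable simple closed curve in $\C^n$ that is not polynomially convex bounds an irreducible one-dimensional variety, which fills out its polynomial hull. Izzo and Stout \cite[Theorem 3.1]{IS} studied how this hull depends on the curve. They proved that if a sequence of such curves converges uniformly to a simple closed curve $\gamma$, then $\gamma$ is not polynomially convex, and that for rectifiable $\gamma$ the hulls converge to the hull of $\gamma$. Their argument is by compactness and gives no rate. They also showed, using a plane curve of positive area, that the second assertion needs some hypothesis on $\gamma$. Izzo \cite{I} later showed that in the first assertion, for $n\geq3$, rectifiability of the approximating curves cannot be weakened to local polynomial convexity. Related convergence results, for bordered Riemann surfaces whose boundary data converge in smooth norms, are due to Belishev and Korikov \cite{BK}.

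In this paper we find the exact modulus of continuity of the hull, and the exact range of $p$ for which finite $p$-variation of $\gamma$ forces the hulls to converge. The range is $p<2$, so it includes all curves that are H\"older continuous with exponent greater than $1/2$. The modulus is $(\log(1/\ve))^{-1/p}$, whatever the lengths of the approximating curves may be. We also settle the question of whether it is enough that $\gamma$ have zero area. Under that hypothesis every subsequential limit of the hulls is the union of $\gamma$ and an irreducible variety. However, the variety can depend on the subsequence, even when $\gamma$ has Hausdorff dimension one.

Section~\ref{notation} fixes the notation and quotes the known theorems that we use. The results are stated in Section~\ref{results} and proved in Sections~\ref{stability}--\ref{dimone}.

\section{Terminology and Notation.}\label{notation}
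Throughout, $n\ge2$. We write $bX$ for the boundary of $X$, $N_r(X)$ for its open $r$-neighborhood, $\what X$ for its polynomial hull, and $d_H$ for the Hausdorff metric. A compact set $X$ is \emph{rationally convex} if each point outside $X$ is a zero of some polynomial that is zero-free on $X$. Compact sets of zero two-dimensional Hausdorff measure are rationally convex \cite[Section 1.6]{S}.

The open unit disc is $\U$ and its boundary is $\T$. When convenient we regard $\T$ as $[0,1]$ with the ends identified. A \emph{closed curve} is a continuous map $\gamma:\T\to\C^n$, and the same letter denotes its image. It is \emph{simple} if it is injective. The supremum norm is $\|\cdot\|_\T$, and $\wind(c,z)$ is the winding number of a plane curve $c$ about $z$. The \emph{$p$-variation} of $\gamma$ is the seminorm
$$\var_p\gamma=\sup\Big(\sum_j|\gamma(t_j)-\gamma(t_{j-1})|^p\Big)^{1/p},$$
the supremum being over all partitions of $[0,1]$. Thus $\var_1\gamma$ is the length, and
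\begin{equation}\label{interp}
(\var_p\gamma)^p\le(\diam\gamma)^{p-1}\var_1\gamma .
\end{equation}
H\"older curves of exponent $1/p$ have finite $p$-variation. Conversely, if $\var_p\gamma\le L$, then $|\gamma(s)-\gamma(t)|\le2L|s-t|^{1/p}$ after a homeomorphic change of parameter; see \cite[Chapter 5]{FV}.

A \emph{bounding curve} is a rectifiable simple closed curve $\sigma$ with $\what\sigma\ne\sigma$. A \emph{limit hull} of a closed curve $\gamma$ is a Hausdorff limit of sets $\what\gamma_k$, where the $\gamma_k$ are bounding curves converging uniformly to $\gamma$. By compactness, every uniform limit of bounding curves has a limit hull, and the hulls converge along every approximating sequence if and only if the limit hull is unique.

A \emph{patch} is a map $u:\Sigma\to\C^n$ that is holomorphic near $\Sigma$, where $\Sigma$ is a compact, smoothly bounded region in an open Riemann surface. We allow $\Sigma$ to be disconnected or empty. The \emph{boundary} $bu$ is the oriented cycle $u|b\Sigma$. For $k\in\Z$, the patch is an \emph{$\ve$-filling of $k\gamma$} if $bu$ lies in $N_\ve(\gamma)$ and is homologous there to $k\gamma$. In that case the argument principle gives, for every polynomial $P$ without zeros on $N_\ve(\gamma)$,
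\begin{equation}\label{count}
\#\{\hbox{zeros of }P\circ u\}=k\wind(P\circ\gamma,0).
\end{equation}
Zeros are always counted with multiplicity.

Suppose that $\gamma$ is simple. Then $\gamma^{-1}$ extends to a continuous map $\theta$ from a neighborhood of $\gamma$ to $\T$. By smoothing $\theta$ and cutting off, we obtain a smooth, compactly supported one-form $\alpha_\gamma$ that is closed near $\gamma$ and whose integral over any cycle near $\gamma$ is the degree of $\theta$ on that cycle. If $V$ is a bounded, purely one-dimensional analytic subvariety of $\C^n\setminus\gamma$, its \emph{boundary multiplicity} is
$$m(V)=\int_Vd\alpha_\gamma .$$
The proof of Lemma~\ref{truncate} shows that this is an integer independent of the choices made. It counts how many times the boundary of $V$ goes around $\gamma$.

We shall use three known theorems. The first is due to Alexander and Lawrence \cite{A1,A2,Law}; see also \cite[Theorems 3.1.1 and 4.5.5, and p.~193]{S}. The other two are due to Bishop; see \cite[Sections 15.5 and 16.1]{Ch} and \cite{B}, respectively.

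\begin{thm}\label{AL}
If $\sigma$ is a bounding curve, then $V=\what\sigma\setminus\sigma$ is an irreducible one-dimensional subvariety of $\C^n\setminus\sigma$ of finite area. For one of the orientations of $\sigma$, we have $\int_\sigma\alpha=\int_Vd\alpha$ for all smooth one-forms $\alpha$. In particular, $m(V)=\pm1$.
\end{thm}

\begin{thm}\label{Bcompact}
A sequence of purely one-dimensional subvarieties of an open set, with locally uniformly bounded areas, has a subsequence that converges as currents to a locally finite sum $\sum n_i[W_i]$ and as closed sets to $\bigcup W_i$. Here the $W_i$ are irreducible one-dimensional subvarieties and the $n_i$ are positive integers.
\end{thm}

\begin{thm}\label{Mergelyan}
Let $X$ be a compact subset of an open Riemann surface $R$ such that $R\setminus X$ has no relatively compact component. Every function continuous on $X$ and holomorphic in its interior is a uniform limit on $X$ of functions holomorphic on $R$.
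\end{thm}

Call a patch $u$ \emph{simple} if $b\Sigma$ is a single circle and $u$ embeds it smoothly. Then $\sigma=bu$ is a bounding curve and
\begin{equation}\label{simple}
\what\sigma=u(\Sigma).
\end{equation}
Indeed, $u(\Sigma)\setminus\sigma$ is a nonempty one-dimensional subvariety of $\C^n\setminus\sigma$ by the proper mapping theorem, and it lies in the irreducible variety $\what\sigma\setminus\sigma$.

\section{Main Results.}\label{results}
Our main theorem is a uniform estimate for the distance between hulls.

\begin{thm}\label{main}
Let $1\le p<2$ and $0<\ve\le L/2$. If $\gamma$ is a closed curve in $\C^n$ with $\var_p\gamma\le L$, and if $\sigma_1$ and $\sigma_2$ are bounding curves with $\|\sigma_i-\gamma\|_\T\le\ve$, then
$$d_H(\what\sigma_1,\what\sigma_2)\le C\,L\Big(\log\frac L\ve\Big)^{-1/p},$$
where $C$ depends only on $n$ and $p$. Conversely, for all such $p$, $L$, and $\ve$ there are curves in $\C^2$ that satisfy the hypotheses and for which the opposite inequality holds with a positive absolute constant.
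\end{thm}

No bound on the variation of $\sigma_1$ or $\sigma_2$ is assumed, and $\gamma$ need not be simple. The theorem shows that the hulls along an approximating sequence form a Cauchy sequence. When $\gamma$ is simple, the limit can be identified.

\begin{cor}\label{conv}
Let $\gamma$ be a simple closed curve with $\var_p\gamma\le L$ for some $p<2$, and suppose that bounding curves $\gamma_k$ converge uniformly to $\gamma$. Then $\C^n\setminus\gamma$ has exactly one nonempty, bounded, purely one-dimensional subvariety $V$, and
$$d_H(\what\gamma_k,\gamma\cup V)\le C\,L\Big(\log\frac L\ve\Big)^{-1/p}\qquad\hbox{whenever }\|\gamma_k-\gamma\|_\T\le\ve\le L/2 .$$
If $\gamma$ is rectifiable, then $\gamma\cup V=\what\gamma$.
\end{cor}

The case $p=1$, without the rate, is the convergence theorem of Izzo and Stout. For rationally convex curves, their theorem on nontriviality of the hull can be replaced by a necessary and sufficient condition.

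\begin{thm}\label{structure}
Let $\gamma$ be a rationally convex simple closed curve, for instance one of zero two-dimensional Hausdorff measure. The limit hulls of $\gamma$ are exactly the sets $\gamma\cup V$ in which $V$ is a bounded, irreducible, one-dimensional subvariety of $\C^n\setminus\gamma$ with $m(V)=\pm1$. In particular, $\gamma$ is a uniform limit of bounding curves if and only if such a variety exists.
\end{thm}

The next theorem shows that neither restriction on $p$ in Corollary~\ref{conv} can be relaxed.

\begin{thm}\label{examples}
{\rm(a)} For each $p\in(1,2)$ there is a simple closed curve in $\C^2$ of finite $p$-variation that has a limit hull of measure zero and a polynomial hull with interior points.

{\rm(b)} There is a simple closed curve in $\C^2$ that is H\"older continuous with exponent $1/2$ and has two different limit hulls.
\end{thm}

Thus for $p=1$ the hulls converge to $\what\gamma$, for $1<p<2$ they converge to a set that may be smaller, and for $p\ge2$ they need not converge. We do not treat moduli of continuity lying strictly between $t^{1/2}$ and the powers $t^\beta$, $\beta>1/2$. Part (a) adapts the iterative method by which Vitushkin \cite{V} and J\"oricke \cite{J} obtained Cantor sets with large hulls. Part (b) refines the example in \cite[Section 4]{IS}, which lies in $\C^3$ and rests on a construction of Wermer \cite{W}.

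Finally, the hypothesis on the variation cannot be replaced by a bound on the Hausdorff dimension.

\begin{thm}\label{dim}
There is a simple closed curve $\gamma$ in $\C^2$ of Hausdorff dimension one that has two different limit hulls. Consequently, $\C^2\setminus\gamma$ contains two different bounded, irreducible, one-dimensional subvarieties of boundary multiplicity one.
\end{thm}

\section{Stability of Hulls.}\label{stability}
In this section we deduce Theorem~\ref{main} from the following lemma and theorem about fillings. The latter is proved in Section~\ref{fillings}.

\begin{lem}\label{truncate}
Let $\gamma$ be a simple closed curve and $V$ a bounded, purely one-dimensional subvariety of $\C^n\setminus\gamma$. For each $\ve>0$ there is an $\ve$-filling $u:\Sigma\to V$ of $m(V)\gamma$ whose image contains $V\setminus N_\ve(\gamma)$.
\end{lem}

\pf{Proof.} Take $\delta\in(0,\ve)$ so small that on $N_\delta(\gamma)$ the form $\alpha_\gamma$ is closed and computes the degree of $\theta$, and $|x-\gamma(\theta(x))|<\ve$. Let $u$ be the normalization map of $V$. It is proper, so we can choose $\Sigma$ to contain the preimage of $V\setminus N_\delta(\gamma)$ in its interior. In $N_\ve(\gamma)$ the cycle $bu$ is homotopic to $\gamma\circ\theta\circ bu$. The degree of $\theta\circ bu$ is $\int_{bu}\alpha_\gamma=\int_Vd\alpha_\gamma=m(V)$. \qed

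\begin{thm}\label{fill}
Let $\gamma$, $p$, $L$, and $\ve$ be as in Theorem~\ref{main}, and let $u_1$ and $u_2$ be $\ve$-fillings of $k\gamma$. Then every point of $u_1(\Sigma_1)$ is within $CL(\log(L/\ve))^{-1/p}$ of $\gamma\cup u_2(\Sigma_2)$, where $C$ depends only on $n$, $p$, and $k$.
\end{thm}

\pf{Proof of Theorem~\ref{main}.} Theorem~\ref{AL} and Lemma~\ref{truncate}, applied to $\sigma_i$, give a $2\ve$-filling $u_i$ of $\gamma$ or of $-\gamma$ such that
$$u_i(\Sigma_i)\subset\what\sigma_i\subset u_i(\Sigma_i)\cup N_{2\ve}(\gamma).$$
We use Theorem~\ref{fill} with $2L$ and $2\ve$ in place of $L$ and $\ve$. If the two signs agree, apply it to $u_1$ and $u_2$ in both orders. If they differ, the disjoint union of $u_1$ and $u_2$ is a filling of $0\gamma$, as is the empty patch. Hence both hulls are within $CL(\log(L/\ve))^{-1/p}$ of $\gamma$. In either case the estimate follows, because $\gamma$ is within $\ve$ of each $\sigma_i$ and $\ve\le L(\log(L/\ve))^{-1/p}$.

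For the converse, let $m\ge2$ and define, for $|\zeta|=1$,
$$\gamma(\zeta)=\sigma_1(\zeta)=(\zeta^m,\zeta^{m+1}),\qquad
\sigma_2(\zeta)=\big(\zeta^m,\ \zeta^{m+1}(1+2^{-m}\zeta^{-m(m+1)})^{1/m}\big),$$
with the principal root. These are simple closed curves. They are the parts over $|z|=1$ of the algebraic curves $w^m=z^{m+1}$ and $w^m=z^{m+1}+2^{-m}$, so they are bounding curves. The origin belongs to $\what\sigma_1$. The set $\what\sigma_2$ lies in the second algebraic curve, which has no point with $|z|,|w|<1/4$. Thus $d_H(\what\sigma_1,\what\sigma_2)\ge1/4$. Moreover $\|\sigma_1-\sigma_2\|_\T\le2^{-m}$, and \eqref{interp} gives $\var_p\gamma\le C_0m^{1/p}$ with an absolute constant $C_0\ge1$. Now take $m=1+\lceil\log_2(L/\ve)\rceil$ and dilate by the factor $L/(C_0m^{1/p})$. \qed

\section{Comparison of Fillings.}\label{fillings}
This section contains the proof of Theorem~\ref{fill}. After projection to $\C^2$, the difference of two fillings determines a rational function on most horizontal and vertical lines. We show that these two families of functions nearly agree. Far from $\gamma$ they equal $1$, and we carry this information inward one dyadic scale at a time.

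We may replace $\gamma$ by the concatenation $\gamma^k\gamma\gamma^{-1}$, which has the same image and $p$-variation at most $(|k|+2)L$. So we assume $k=1$. After a change of parameter and a dilation, we may also assume that $\ve\le1/4$ and
\begin{equation}\label{H}
|\gamma(s)-\gamma(t)|\le|s-t|^{1/p},\qquad s,t\in[0,1].
\end{equation}
Constants $C$ in this section depend only on $n$ and $p$.

A \emph{random functional} is a complex linear functional $\ell$ on $\C^n$, uniformly distributed among those of norm $1/2$. Writing $\Prob$ and $\E$ for probability and expectation, we have for $x\ne0$
\begin{equation}\label{smallball}
\Prob(|\ell(x)|\le t)\le Ct^2/|x|^2,\qquad\hbox{and hence}\qquad\E\log^+\frac{|x|}{|\ell(x)|}\le C.
\end{equation}

We state three lemmas, derive the theorem from them, and then prove them. The first uses the dyadic decomposition familiar from Young's integral \cite{Y}. Plane area is denoted by $|A|$.

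\begin{lem}\label{winding}
Assume \eqref{H}, and let $0<r\le1$.

{\rm(a)} If $\ell$ is a functional of norm at most one, then $|N_r(\ell\circ\gamma)|\le Cr^{2-p}$, and for every measurable $A\subset\C$ we have $\int_A|\wind(\ell\circ\gamma,\cdot)|\le C|A|^{1-p/2}$.

{\rm(b)} If $\dist(0,\gamma)\ge d>0$ and $\ell$ is a random functional, then $\Prob(0\in N_r(\ell\circ\gamma))\le Cr^{2-p}/d^2$ and $\E|\wind(\ell\circ\gamma,0)|\le Cd^{-p}$.
\end{lem}

The second lemma is an approximate form of Weil's reciprocity law. Put
$$\eta=\ve^{(2-p)^3/32}.$$

\begin{lem}\label{recip}
Let $\gamma=(\gamma',\gamma'')$ be a closed curve in $\C^2$ satisfying \eqref{H}, and let $u_i=(f_i,g_i)$, $i=1,2$, be $\ve$-fillings of $\gamma$. Put $Z=\C\setminus N_\eta(\gamma')$ and $W=\C\setminus N_\eta(\gamma'')$, and define
$$F(z,w)=\frac{\prod_{f_1(y)=z}(w-g_1(y))}{\prod_{f_2(y)=z}(w-g_2(y))}\quad(z\in Z),\qquad
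G(z,w)=\frac{\prod_{g_1(y)=w}(z-f_1(y))}{\prod_{g_2(y)=w}(z-f_2(y))}\quad(w\in W).$$
If $\ve<\ve_0(p)$, then $|F/G-1|\le\eta$ at each point of $Z\times W$ outside $u_1(\Sigma_1)\cup u_2(\Sigma_2)$.
\end{lem}

For the third lemma, put $h(\xi)=\log\max\{\eta,|\xi-1|\}$. Say that a probability measure on $\C$ has \emph{scale $r$} if it is supported in $\{|z|\le r\}$ and has density at most $r^{-2}$.

\begin{lem}\label{potential}
Let $P_1$ and $P_2$ be monic polynomials of the same degree $D\ge0$, and let $H=h(P_1/P_2)$. If $\mu$ has scale $r$ and $\mu'$ has scale $2r$, then
$$\int H\,d\mu\le\int H\,d\mu'+CD.$$
If $P_2(0)\ne0$, then also
$$H(0)\le\int H\,d\mu+CD+\sum_{P_2(\zeta)=0}\log^+\frac r{|\zeta|}.$$
\end{lem}

\pf{Proof of Theorem~\ref{fill}.} Translate the given point of $u_1(\Sigma_1)$ to the origin, and let $d$ be its distance from $\gamma\cup u_2(\Sigma_2)$. We must show that $d\le C(\log(1/\ve))^{-1/p}$. Both fillings lie in the convex hull of $N_\ve(\gamma)$, so $d\le2$ and $|u_i|\le2$. We may therefore assume that $\ve$ is small and that $d\ge(\log(1/\ve))^{-1/p}$. Then $\eta^{2-p}/d^2$ is as small as we wish.

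Let $\ell_1$ and $\ell_2$ be independent random functionals. The map $(\ell_1,\ell_2)$ has norm at most one, so Lemma~\ref{recip} applies to the images of $\gamma$, $u_1$, and $u_2$ under it. We use the notation of that lemma, with $f_i=\ell_1\circ u_i$ and $g_i=\ell_2\circ u_i$. By \eqref{count}, $F(z,\cdot)$ is a quotient of monic polynomials of the same degree $D_1(z)=\wind(\ell_1\circ\gamma,z)$. The same is true of $G(\cdot,w)$, with degree $D_2(w)=\wind(\ell_2\circ\gamma,w)$. For each $z\in Z$ and all but finitely many $w\in W$ we have $|F-G|\le\eta+\eta|G-1|$. As $\eta\le1/2$, this gives
\begin{equation}\label{switch}
|h(F(z,w))-h(G(z,w))|\le\log4 .
\end{equation}

Let $r_j=2^jd$, and let $J$ be the least integer with $r_J\ge4$. Note that $J\le Cd^{-p}$. For $0\le j\le J$, let $\mu_j$ and $\nu_j$ be normalized area measure on the intersections of the annulus $\{r_j/2<|z|<r_j\}$ with $Z$ and with $W$, respectively. By Lemma~\ref{winding}(a), these measures have scale $r_j$, and
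\begin{equation}\label{degrees}
\int D_1\,d\mu_j+\int D_2\,d\nu_j\le Cr_j^{-p}.
\end{equation}
Put $I_j=\iint h(F)\,d\mu_j\,d\nu_j$. Apply Lemma~\ref{potential} to $F$ in the variable $w$, pass to $G$ by \eqref{switch}, apply the lemma in the variable $z$, and return to $F$. The result is
$$I_j\le I_{j+1}+Cr_j^{-p}+2\log4 .$$
For $|z|>2$ the products defining $F$ are empty, so $I_J=\log\eta$. Summing over $j$ yields
\begin{equation}\label{inward}
I_0\le\log\eta+Cd^{-p}.
\end{equation}

We now bound $I_0$ from below. By Lemma~\ref{winding}(b), the event $0\in Z$ has probability at least $1/2$. On this event put
$$X_1=\sum_{f_2(y)=0}\log^+\frac d{|g_2(y)|},\qquad X_2(w)=\sum_{g_2(y)=w}\log^+\frac d{|f_2(y)|}\quad(w\in W).$$
Recall that $|u_2|\ge d$. The points in the first sum depend only on $\ell_1$, so by \eqref{smallball} the mean of $X_1$ over $\ell_2$ is at most $CD_1(0)$. In the same way, the integral of $X_2(w)$ over $\ell_1$ is at most $CD_2(w)$.

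In particular, the denominator of $F(0,0)$ is almost surely nonzero. The numerator vanishes because $0\in u_1(\Sigma_1)$. Thus $h(F(0,0))=0$. Apply the second part of Lemma~\ref{potential} to $F(0,\cdot)$ and then, after using \eqref{switch}, to $G(\cdot,w)$. We obtain
$$0\le I_0+2\log4+CD_1(0)+X_1+\int(CD_2+X_2)\,d\nu_0 .$$
Insert \eqref{inward} and integrate over the event $0\in Z$, noting that $\nu_0$ depends only on $\ell_2$. By \eqref{degrees} and Lemma~\ref{winding}(b), we get $\frac12\log(1/\eta)\le Cd^{-p}$. Since $\eta$ is a fixed power of $\ve$, this is the required estimate. \qed

\pf{Proof of Lemma~\ref{winding}.} By \eqref{H}, at most $2r^{-p}$ closed balls of radius $r$ centered on $\gamma$ suffice to cover $\gamma$. With \eqref{smallball}, this gives the first assertions of (a) and (b).

For a dyadic interval $I\subset[0,1]$ of length $2^{-k}$, let $\Delta_I$ be the closed triangle spanned by the images under $\gamma$ of the end points and midpoint of $I$. Its diameter is at most $2^{-k/p}$. The inscribed dyadic polygons start from a constant curve and converge uniformly to $\gamma$, and consecutive polygons differ by the boundaries of such triangles. Hence
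$$|\wind(\ell\circ\gamma,z)|\le\#\{I:z\in\ell(\Delta_I)\}$$
if $z$ lies neither on $\ell\circ\gamma$ nor on the image of an edge. Now $|A\cap\ell(\Delta_I)|\le\min\{|A|,4^{-k/p}\}$. In case (b), the origin almost surely avoids $\ell\circ\gamma$ and the images of the edges, except for edges that themselves contain the origin. The displayed inequality persists at such a point, since the winding number is locally constant and only finitely many of the closed triangles come near it. Also $\Prob(0\in\ell(\Delta_I))\le Cd^{-2}\min\{d^2,4^{-k/p}\}$ by \eqref{smallball}. Both remaining assertions therefore follow from
$$\sum_{k\ge0}2^k\min\{s^2,4^{-k/p}\}\le Cs^{2-p},\qquad s>0,$$
which holds because $p<2$. \qed

\pf{Proof of Lemma~\ref{recip}.} The difficulty is that we have no bound on the areas of the fillings close to $\gamma$. We bound them off a small set $E$ and then collapse $E$. Put $\rho=\ve^{(2-p)/4}$. As $\ve\to0$, both $\ve/\rho$ and $\rho/\eta$ tend to zero. We abbreviate $N_r(\gamma)$ to $N_r$.

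\emph{Step 1: The exceptional set.} Cover $\gamma$ by closed balls of radius $\ve$ centered at points $x_1,\dots,x_M$ of $\gamma$, with $M\le2\ve^{-p}$. Thus $M\ve^2\le2\rho^4$. Define
$$U(x)=\sum_k\frac{4\ve^2}{|x-x_k|^2},\qquad E=\{U\ge1/2\}.$$
For small $\ve$ we have $N_\ve\subset E\subset N_\rho$. We claim that $E$ can be covered by balls with radii $s_i\ge\ve$ such that
\begin{equation}\label{cover}
\sum s_i^2\le C\rho^4\log(1/\ve).
\end{equation}
Let $q$ be the least integer with $2^q\ve\ge1$. For each $x\in E$ there is a radius $s=2^j\ve$, $1\le j\le q$, such that
$$\ve^2\,\#\{k:|x-x_k|\le s\}\ge s^2/(64q).$$
Indeed, if some $x_k$ is within $2\ve$ of $x$, take $j=1$. Otherwise the points at distance greater than one contribute less than $1/4$ to $U(x)$, so some shell $s/2<|x-x_k|\le s$ contributes at least $1/(4q)$. Vitali's covering lemma now gives \eqref{cover}.

\emph{Step 2: The area off $E$.} In this step let $\ell$ be uniformly distributed among the functionals of norm one on $\C^2$. For each unit vector $v$, the number $|\ell(v)|^2$ is then uniformly distributed in $[0,1]$. If $x\notin E$, it follows that the event $\ell(x)\notin N_\ve(\ell\circ\gamma)$ has probability at least $1-U(x)>1/2$. The integral of $|\ell(v)|^2$ over this event is therefore at least $1/8$.

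Apply this with $x=u_i(y)$ and with $v$ in the direction of the derivative of $u_i$ at $y$. Let $dA_i$ be the area element induced by $u_i$. Fubini's theorem, the area formula, \eqref{count}, and Lemma~\ref{winding}(a) give
\begin{equation}\label{area}
\int_{u_i^{-1}(N_{3\rho}\setminus E)}dA_i\le8\,\E\int_{N_{3\rho}(\ell\circ\gamma)}|\wind(\ell\circ\gamma,\cdot)|\le C\rho^{(2-p)^2/2}=C\eta^4 .
\end{equation}

\emph{Step 3: Collapsing $E$.} We use an explicit form of the Federer--Fleming deformation \cite{FF}. Choose a smooth nondecreasing function $\lambda$ on $\R$ with $\lambda(0)=0$ and $\lambda(t+\rho)=\lambda(t)+\rho$, whose derivative vanishes outside the $\ve$-neighborhood of $\rho\Z$. Then $|\lambda(t)-t|\le\rho$, and $\lambda'$ has mean value one. Choose a smooth function $\chi$ supported in $N_{3\rho}$ with $0\le\chi\le1$, $|d\chi|\le1/\rho$, and $\chi=1$ on $N_\rho$. Let $b$ be uniformly distributed in $[0,\rho]^4$. In real coordinates $x^1,\dots,x^4$, define $\Psi:\C^2\to\C^2$ and $\mathcal J$ by
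$$\Psi^j(x)=x^j+\chi(x)\big(\lambda(x^j-b^j)-(x^j-b^j)\big),\qquad\mathcal J=\sum_{j<k}|d\Psi^j|\,|d\Psi^k| .$$
Then $|\Psi(x)-x|\le2\rho$ and $|d\Psi^j|\le2+\lambda'(x^j-b^j)$. Since the $b^j$ are independent, $\E\mathcal J(x)\le54$ for every $x$.

On $E$ we have $|d\Psi^j|=\lambda'(x^j-b^j)$. The probability that $\mathcal J\neq0$ at some point of $E$ in a given ball of radius $s\ge\ve$ is therefore at most $Cs^2/\rho^2$. By \eqref{cover}, $\mathcal J$ vanishes on all of $E$ with probability at least $1/2$. In view of \eqref{area}, we can fix $b$ so that
\begin{equation}\label{jac}
\mathcal J=0\hbox{ on }E\qquad\hbox{and}\qquad\sum_{i=1}^2\int_{u_i^{-1}(N_{3\rho})}\mathcal J\circ u_i\,dA_i\le C\eta^4 .
\end{equation}

\emph{Step 4: Reciprocity.} Homologous one-cycles are bordant. Thus $bu_1$ and $bu_2$ cobound a smooth map of a compact oriented surface $S_0$ into $N_\ve$. Gluing gives a smooth map $u$ from a closed oriented surface $S=\Sigma_1\cup S_0\cup(-\Sigma_2)$ into $\C^2$. For a point $(z,w)$ as in the lemma, define functions $f$ and $g$ on $S$ by
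$$(f,g)=(z,w)-\Psi\circ u .$$
On $u^{-1}(N_{3\rho})$ we have $|f|,|g|\ge\eta-5\rho\ge\eta/2$, and $z-f_i$ and $w-g_i$ have no zeros there either. Near any other point of $S$ we have $(f,g)=(z-f_i,w-g_i)$ for $i=1$ or $2$, and hence $df\wedge dg=0$. So $f$ and $g$ have finitely many zeros, none in common. The index of a zero is its multiplicity on $\Sigma_1$ and minus its multiplicity on $\Sigma_2$. We claim that
\begin{equation}\label{weil}
\frac{F(z,w)}{G(z,w)}=\frac{\prod_{f(y)=0}g(y)^{\ind_yf}}{\prod_{g(y)=0}f(y)^{\ind_yg}}=\exp\Big(\frac1{2\pi i}\int_S\frac{df}f\wedge\frac{dg}g\Big).
\end{equation}

The first equality holds by definition. The second is a version of the formula for the tame symbol in \cite{D}, and is proved as follows. Let $\vartheta$ be a regular value of $\arg f$ that is not taken at any zero of $g$. The set $\Gamma=\{\arg f=\vartheta\}$ consists of finitely many circles and of finitely many arcs ending at zeros of $f$. Orient it so that $\arg f$ increases to its left. Then its boundary is $-\sum(\ind_yf)\,y$, and so $\exp\int_\Gamma dg/g=\prod g(y)^{-\ind_yf}$. Off $\Gamma$ take the branch of $\log f$ with argument in $(\vartheta,\vartheta+2\pi)$. Apply Stokes' theorem to $\log f\,dg/g$ on $S$ cut along $\Gamma$, with small discs about the zeros removed. As the discs shrink, we obtain
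$$\frac1{2\pi i}\int_S\frac{df}f\wedge\frac{dg}g=-\int_\Gamma\frac{dg}g-\sum_{g(y)=0}(\ind_yg)\log f(y).$$
Exponentiating gives \eqref{weil}.

By \eqref{jac}, $df\wedge dg$ vanishes on $S_0$ and $\int_S|df\wedge dg|\le C\eta^4$. The integral in \eqref{weil} is thus at most $C\eta^2$ in modulus, and the lemma follows for small $\ve$. \qed

\pf{Proof of Lemma~\ref{potential}.} We have $H=\log\max\{\eta|P_2|,|P_1-P_2|\}-\log|P_2|$. Both terms are subharmonic, and $H=\log\eta$ near infinity because $P_1-P_2$ has lower degree than $P_2$. Hence
$$H(z)=\log\eta+\int\log|z-\zeta|\,d(\omega_1-\omega_2)(\zeta),$$
where $\omega_1$ and $\omega_2$ are compactly supported positive measures of mass $D$, and $\omega_2$ counts the zeros of $P_2$. If $\mu$ has scale $r$, then
$$\int\log|z-\zeta|\,d\mu(z)=\log\max\{|\zeta|,r\}+O(1),$$
with an absolute bound for the error. This expression changes by $O(1)$ when $\mu$ is replaced by $\mu'$, and it exceeds $\log|\zeta|$ by $\log^+(r/|\zeta|)+O(1)$. Integrating against $\omega_1-\omega_2$ gives both inequalities. \qed

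\section{Limit Hulls of Rationally Convex Curves.}\label{limits}
Here we prove Theorem~\ref{structure} and Corollary~\ref{conv}. The control of varieties by winding numbers is in the spirit of Alexander and Wermer \cite{AW}. To produce bounding curves we need a gluing construction, which is used again in Section~\ref{dimone}.

Let $u:\Sigma\to\C^n$ be a nonempty patch. Form a space $X$ by attaching to $\Sigma$ finitely many disjoint arcs, each by one or both of its end points, at distinct points of $b\Sigma$. A \emph{circuit} of $X$ is a closed path that follows $b\Sigma$ in the positive direction and turns onto each arc that it meets. It crosses the arc if both ends are attached, and otherwise goes to the free end and returns. When the arcs are widened to bands compatible with the orientation, the circuits become the boundary curves of the resulting surface. Attaching an arc between two different circuits merges them.

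\begin{lem}\label{glue}
Suppose that $X$ has just one circuit $c$, parametrized with or without pauses, and that $u$ is extended continuously to $X$. Then there are simple patches $u_k$ such that $bu_k\to u\circ c$ uniformly, for suitable parametrizations, and $u_k(\Sigma_k)\to u(X)$ in the Hausdorff metric.
\end{lem}

\pf{Proof.} Widen the arcs to bands and add an open collar. This gives an oriented surface $R$ in which $R\setminus X$ is a single annular end. Extend a conformal metric from $\Sigma$ to $R$, so that $R$ becomes an open Riemann surface. By Theorem~\ref{Mergelyan}, $u$ can be approximated uniformly on $X$ by a holomorphic map $v:R\to\C^n$. If $\Sigma'$ is a sufficiently thin, smoothly bounded regular neighborhood of $X$, then $v|b\Sigma'$ approximates $u\circ c$ and $v(\Sigma')$ approximates $u(X)$. Finally, let $\iota:R\to\C^3$ be a holomorphic embedding. Since $2n>2$, Sard's theorem shows that $v+A\circ\iota$ embeds $b\Sigma'$ for almost every linear map $A:\C^3\to\C^n$. Take $A$ small. \qed

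\pf{Proof of Theorem~\ref{structure}.} Let $V$ and $V'$ be nonempty, bounded, purely one-dimensional subvarieties of $\C^n\setminus\gamma$. Choose a polynomial $P$ that vanishes somewhere on $V$ and nowhere on $\gamma$. By Lemma~\ref{truncate} and \eqref{count},
$$m(V)\wind(P\circ\gamma,0)>0\qquad\hbox{and}\qquad m(V')\wind(P\circ\gamma,0)\ge0 .$$
It follows that
\begin{equation}\label{sign}
\hbox{the multiplicities of all such varieties are nonzero and have the same sign.}
\end{equation}

Suppose that bounding curves $\gamma_k$ converge uniformly to $\gamma$ and that $\what\gamma_k\to Y$. Put $V_k=\what\gamma_k\setminus\gamma_k$. Given $x\notin\gamma$, take a polynomial that vanishes at $x$ and is zero-free on $\gamma$. Adding small affine functions vanishing at $x$, we get $n$ such polynomials $P_j$ with independent differentials at $x$. For large $k$, \eqref{count} shows that $P_j$ takes each value in a fixed neighborhood of zero at most $|\wind(P_j\circ\gamma,0)|$ times on $V_k$. Hence the areas of the $V_k$ are uniformly bounded near $x$.

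By Theorem~\ref{Bcompact} and a diagonal argument, a subsequence of the $V_k$ converges on $\C^n\setminus\gamma$ to a sum $\sum n_i[W_i]$, and $Y=\gamma\cup\bigcup W_i$. The form $d\alpha_\gamma$ has compact support in $\C^n\setminus\gamma$, so by Theorem~\ref{AL}
$$\sum n_i\,m(W_i)=\lim\int_{V_k}d\alpha_\gamma=\lim\Big(\pm\int_{\gamma_k}\alpha_\gamma\Big)=\pm1 .$$
By \eqref{sign}, there is exactly one $W_i$, and its boundary multiplicity is $\pm1$.

Conversely, let $V$ be as in the theorem, and orient $\gamma$ so that $m(V)=1$. Take $u$ from Lemma~\ref{truncate} with $\ve$ small. Smoothing $\theta\circ bu$ gives a smooth map $\tau:b\Sigma\to\T$ of total degree one such that $u$ is uniformly close to $\gamma\circ\tau$ on $b\Sigma$. Divide $\T$ into short intervals by finitely many regular values of $\tau$.

Over each of these values, the points where $\tau$ increases outnumber by one those where it decreases. Pair each point of the second kind with a different point of the first kind, and attach an arc at each pair. Extend $\tau$ to be constant on these arcs. A circuit that reaches a paired point crosses the arc and then returns to the interval from which it came. So each of the chosen values is now crossed exactly once, in the positive direction. Consequently one circuit passes through all the intervals once, in order, and every other circuit stays over a single closed interval. Join each of the latter to the former by an arc with both ends over that interval.

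Extend $u$ by mapping all the attached arcs to straight segments; these segments are short. The resulting space $X$ has one circuit $c$. With a suitable parametrization $u\circ c$ is uniformly close to $\gamma$, and $u(X)$ is close to $\gamma\cup V$. The errors tend to zero with $\ve$ and the lengths of the intervals. By Lemma~\ref{glue} and \eqref{simple}, $\gamma\cup V$ is a limit hull. \qed

\pf{Proof of Corollary~\ref{conv}.} By Theorem~\ref{main}, the hulls converge at the stated rate. The curve $\gamma$ has Hausdorff dimension at most $p<2$, so by Theorem~\ref{structure} the limit is $\gamma\cup V$ for a variety $V$. We may assume that $m(V)=1$.

Let $V'$ be any nonempty, bounded, purely one-dimensional subvariety of $\C^n\setminus\gamma$. By \eqref{sign}, $k=m(V')$ is positive. Lemma~\ref{truncate} gives two $\ve$-fillings of $k\gamma$, one from $V'$ and one from $k$ copies of $V$. Applying Theorem~\ref{fill} in both orders and letting $\ve\to0$, we find that $\gamma\cup V'=\gamma\cup V$. If $\gamma$ is rectifiable, then $\what\gamma\supset V$ by the maximum principle, and Theorem~\ref{AL} allows us to take $V'=\what\gamma\setminus\gamma$. \qed

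\section{Two Curves of Finite Variation.}\label{two}
We now construct the curves of Theorem~\ref{examples}.

\pf{Proof of Theorem~\ref{examples}(a).} Let $D$ be the closed unit bidisc, let $m$ be large, and put $\lambda=2^{-m}$. Each point of $D$ lies on a curve $w^m=z^m+c$ with $|c|\le2$, and so belongs to the hull of the part of that curve over $|z|=2$. That part is within $6\lambda/m$ of the $m$ circles $\{w^m=z^m,\ |z|=2\}$. We can therefore choose points $v_1,\dots,v_M$ on these circles, with $M\le Cm2^m$, such that
\begin{equation}\label{selfsim}
D\hbox{ is contained in the hull of }\textstyle\bigcup_i\big(v_i+\frac\lambda2D\big).
\end{equation}
Fix $m$ so large that $M\lambda^p<1$.

We construct maps $f_k$ into $\C^2$, holomorphic near $\overline\U$, and sets $S_k\subset\T$ of $M^k$ points. Writing $f_{k,a}(\zeta)=f_k(\zeta)+\zeta a$, we require for every $a\in D$ that
\begin{equation}\label{induct}
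a+D\hbox{ is contained in the hull of }f_{k,a}(S_k)+\lambda^kD .
\end{equation}
Begin with $f_0=0$ and $S_0=\{1\}$. Form $S_{k+1}$ by replacing each $\xi\in S_k$ with $M$ nearby points $\xi_1,\dots,\xi_M$, all the new points being distinct. Put $f_{k+1}=f_k+g_k$, where
$$g_k(\zeta)=\lambda^k\sum_{\xi\in S_k}\sum_{i=1}^M\frac{\delta}{1+\delta-\overline{\xi_i}\,\zeta}\,v_i .$$
Each fraction equals one at $\xi_i$, is bounded by one on $\overline\U$, and has variation at most $\pi$ on $\T$. It tends to zero uniformly away from $\xi_i$ as $\delta\to0$. If the $\xi_i$ are close enough to $\xi$ and then $\delta$ is small enough, we have $|g_k|\le3\lambda^k$ on $\overline\U$ and
$$|f_{k+1,a}(\xi_i)-f_{k,a}(\xi)-\lambda^kv_i|\le\lambda^{k+1}/2\qquad(a\in D).$$
By \eqref{selfsim}, condition \eqref{induct} then holds for $k+1$.

By \eqref{interp}, $(\var_pg_k)^p\le CM(M\lambda^p)^k$. Hence $f_k$ converges uniformly on $\overline\U$ to a map $f$ whose restriction to $\T$ has finite $p$-variation. Put $f_a(\zeta)=f(\zeta)+\zeta a$. This map fails to be injective on $\T$ only if $-a$ is one of the quotients $(f(\zeta)-f(\zeta'))/(\zeta-\zeta')$. Parametrize $\T$ so that $(\zeta,f(\zeta))$ is H\"older continuous with exponent $1/p$. The quotients are then seen to form a set of Hausdorff dimension at most $2p<4$.

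So for almost every $a\in D$ the curve $\gamma=f_a|\T$ is simple and, by Sard's theorem, all the patches $f_{k,a}|\overline\U$ are simple. By \eqref{simple}, the set $f_a(\overline\U)$, which has measure zero, is a limit hull of $\gamma$. On the other hand, letting $k\to\infty$ in \eqref{induct} gives $a+D\subset\what\gamma$. \qed

For part (b) we need a Lipschitz function that is holomorphic off a Cantor set. Such functions exist by a theorem of Uy \cite{U}, but we construct one directly in order to control its zeros. That Wermer's construction can be carried out in $\C^2$ was first shown by Rudin \cite{R}.

\pf{Proof of Theorem~\ref{examples}(b).} Let $\mathcal C$ denote the Cauchy transform, normalized so that $\bar\partial\mathcal Cg=g$, and put $e(z)=\min\{|z|,1/|z|\}$.

We first describe a modification. Let $f$ be a smooth odd function such that $g=\bar\partial f$ has compact support. Let $\Lambda$ be a finite symmetric subset of $\R\setminus\{0\}$. Choose a smooth even function $\psi$ of $y=\operatorname{Im}z$, with values in $[0,1]$, that equals one within $\delta$ of $\Lambda$ and zero at distance greater than $2\delta$. Put $\Theta(y)=\int_0^y\psi$. Since $\bar\partial\Theta=i\psi/2$, we can write
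$$\tilde f:=f-\mathcal C(\psi g)=f+2i\Theta g-2i\,\mathcal C(\Theta\bar\partial g).$$
As $\delta\to0$, the function $\partial(\Theta\bar\partial g)$ stays bounded, has support in a fixed compact set, and tends to zero in $L^1$. Its Cauchy transform therefore tends to zero uniformly. Thus
$$\bar\partial\tilde f=(1-\psi)g,\qquad\partial\tilde f=\partial f+\psi g+o(1),$$
and so $|\partial\tilde f|+|\bar\partial\tilde f|\le|\partial f|+|\bar\partial f|+o(1)$ uniformly. The function $\tilde f-f$ is odd, tends to zero uniformly, and is holomorphic on fixed neighborhoods of $0$ and $\infty$. By Schwarz's lemma, $|\tilde f-f|\le o(1)\,e$. Also, $\tilde f$ is holomorphic near the lines $y\in\Lambda$. Vertical lines are treated in the same way.

Start with $f_0(z)=\chi(|z|^2)/z$, where $\chi$ is smooth, $\chi(t)=t$ near $0$, $\chi(t)>0$ for $t>0$, and $\chi(t)=1$ for $t\ge1/2$. Then $|f_0|\ge ce$ for some $c>0$. Let $A_0=[-1,1]$. At stage $k$, let $\Lambda$ consist of the trisection points of the $3^{k-1}$ intervals of $A_{k-1}$, and apply the modification to the horizontal and then to the vertical lines determined by $\Lambda$. Form $A_k$ by deleting from $A_{k-1}$ open intervals of a common length $\delta_k\le100^{-k}$ centered at the points of $\Lambda$. Take $\delta_k$ so small that $A_k$ consists of $3^k$ intervals and the new function is holomorphic off $A_k\times A_k$. The origin is always the center of an interval, so it never belongs to $\Lambda$.

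If the errors are small enough, we obtain in the limit a Lipschitz function $f$ with $|f-f_0|\le|f_0|/2$. It is holomorphic on the Riemann sphere off the Cantor set $K=\bigcap_k(A_k\times A_k)$. The map $\Phi(z)=(f(z),zf(z))$ is continuous on the sphere and holomorphic off $K$. It is injective, because $f$ vanishes only at $0$ and $\infty$, and $\Phi(\infty)\ne0=\Phi(0)$.

Osgood's construction \cite{O} gives an arc through $K$. In each rectangle of $A_{k-1}\times A_{k-1}$, it passes through the nine rectangles of the next stage in Peano's order, from corner to opposite corner, joining consecutive ones by segments of length $\delta_k$. Close this arc by a polygonal arc outside $A_0\times A_0$ to get a Jordan curve $\Gamma$. The set $\Gamma\setminus K$ has finite length. Parametrize $\Gamma$ by the sum of arc length on $\Gamma\setminus K$ and the measure on $K$ that gives mass $9^{-k}$ to each rectangle of stage $k$. A subarc of measure less than $9^{-k}$ meets at most two such rectangles, so its diameter is at most $7\cdot3^{-k}$. Thus the parametrization is H\"older continuous with exponent $1/2$, and so is $\gamma=\Phi\circ\Gamma$.

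Let $\Omega$ be either component of the complement of $\Gamma$ in the sphere. A conformal map $\varphi:\U\to\Omega$ extends to a homeomorphism of the closures. The maps $\zeta\mapsto\Phi(\varphi(r\zeta))$ are simple patches for all but countably many $r<1$. Letting $r\to1$ shows that $\Phi(\overline\Omega)$ is a limit hull of $\gamma$. The two choices of $\Omega$ give different sets. \qed

\section{A Curve of Dimension One.}\label{dimone}
We prove Theorem~\ref{dim} by a category argument. Let $B$ be the open unit ball of $\C^2$, and let $\Omega=\{x\in\C^2:|x|>2\}$. Let $\mathcal A_1$ be the set of closed curves in $\Omega$ that are uniform limits of boundaries of simple patches whose images meet $B$. Define $\mathcal A_2$ likewise, using simple patches whose images lie in $\Omega$. The set $\mathcal X=\mathcal A_1\cap\mathcal A_2$ is closed in the open set of all closed curves in $\Omega$, so it is a Baire space. By \eqref{simple}, each member of $\mathcal X$ has a limit hull that meets $\overline B$ and another that lies in $\overline\Omega$.

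A \emph{whisker} is a path followed by its reverse. A \emph{lasso} around a loop $\beta$ is a loop $e\beta e^{-1}$, where $e$ is a path. Each $\mathcal A_i$ is preserved by the following operations:
\begin{itemize}
\item[(i)] increasing changes of parameter and insertion of pauses;
\item[(ii)] insertion of finitely many whiskers in $\Omega$;
\item[(iii)] insertion of one lasso in $\Omega$ around each boundary curve of a patch with image in $\Omega$.
\end{itemize}
For the boundary of a simple patch this follows from Lemma~\ref{glue}: a whisker corresponds to an arc with a free end, and a lasso to an arc that merges a new boundary curve with the circuit. The conditions on the images are open, so they persist. The general case follows by passing to the limit.

Two lemmas are needed. The first is reminiscent of the singular weldings of Browder and Wermer \cite{BW}. The \emph{track} of a homotopy $H:\T\times[0,1]\to\Omega$ over $t$ is the path $H(t,\cdot)$.

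\begin{lem}\label{zip}
Let $H$ be a homotopy in $\Omega$ from a curve $\sigma_1\in\mathcal A_1$ to a curve $\sigma_2\in\mathcal A_2$. For each $\delta>0$ there is a curve $\gamma\in\mathcal X$ such that, for every $t$, the point $\gamma(t)$ is within $\delta$ of the track over $t$.
\end{lem}

\pf{Proof.} Let $t_j=j/M$, and divide each $[t_j,t_{j+1}]$ into four equal parts. On these four parts let $\sigma_1'$ go up the track over $t_j$, pause, go down the same track, and follow $\sigma_1$ to $\sigma_1(t_{j+1})$. Let $\sigma_2'$ go up the track over $t_j$, follow $\sigma_2$ to $\sigma_2(t_{j+1})$, go down the track over $t_{j+1}$, and pause. By (i) and (ii), $\sigma_i'\in\mathcal A_i$.

At each time $t$ the two curves have the values $H(t',s)$ and $H(t'',s)$, with the same $s$ and with $t'$ and $t''$ within $1/M$ of $t$. For large $M$, the linear homotopy from $\sigma_1'$ to $\sigma_2'$ therefore has arbitrarily short tracks, each lying arbitrarily near the corresponding track of $H$. Repeat the construction with this homotopy, and continue, with errors whose sum is less than both $\delta$ and the distance from the image of $H$ to $b\Omega$. The two sequences of curves converge uniformly to a common limit $\gamma$. \qed

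The second lemma says that, up to boundaries of small patches, a small loop can be contracted inside a very thin set. The \emph{$s$-content} of a set is the infimum of $\sum(\diam U_i)^s$ over its countable open covers.

\begin{lem}\label{thin}
Let $s>1$ and $\kappa>0$, and let $c$ be a rectifiable loop in $\C^2$ of diameter at most $\ve$. There are a path-connected compact set $K\supset c$ of $s$-content less than $\kappa$ and patches $v_1$, $v_2$ with boundaries in $K$ such that
$$c=\alpha_1\alpha_2^{-1}\quad\hbox{in }\pi_1(K),$$
where $\alpha_i$ is a product of lassos in $K$, one around each boundary curve of $v_i$. The set $K$ and the images of the patches lie within $C\ve$ of $c$, for an absolute constant $C$.
\end{lem}

\pf{Proof.} It is enough to express $c$ as a product of conjugates of the boundary curves of $v_1$ and of the inverses of those of $v_2$, each used once. The order of the factors is immaterial, since the conjugating paths are arbitrary. Such expressions can be multiplied, conjugated, and inverted. We may also add line segments to $K$, as they have $s$-content zero.

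Consider the cubical grid with vertices $\delta(\Z+i\Z)^2$, with $\delta$ small. The loop $c$ is freely homotopic to a loop in the one-skeleton within the closed $C\delta$-neighborhood of $c$, and this neighborhood has $s$-content $O(\delta^{s-1})$. In the one-skeleton of a box of diameter $C\ve$, every loop is a product of conjugates of boundaries of grid squares, because the two-skeleton is simply connected. So it suffices to treat the boundary of one square. If the square lies in a complex line, rounding its corners gives a suitable patch. Any other grid square is carried by a complex affine similarity to $Q=[0,1]\times[0,1]\subset\R^2\subset\C^2$.

For $Q$ we compare a complex helicoid with a stack of discs. The function
$$\phi(z)=\frac1{2\pi i}\log\Big(1-\frac1z\Big)=\sum_{k\ge1}c_kz^{-k}\quad(|z|>1),\qquad|c_k|\le1,$$
extends holomorphically to $\C\setminus[0,1]$. Its values on the upper bank of the slit exceed those on the lower bank by one. For large $m$ put
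$$R(z)=\frac{\sum_{k=1}^mc_kz^{m-k}}{z^m-2^m},\qquad r=e^{-\sqrt m},\qquad q=\lceil r^{-2}\rceil .$$
On $|z|=4$ we have $|\phi-R|\le C2^{-m}$. The function $R$ vanishes at infinity. Its poles are simple and lie among the roots $a_1,\dots,a_m$ of $z^m=2^m$, and the residues are at most $2/m$ in modulus. Let $D'$ be the disc $|z|\le4$ with the open discs of radius $r$ about the $a_l$ removed. Let $D$ be obtained from $D'$ by also removing the open discs of radius $r$ about $0$ and $1$ and cutting along $[r,1-r]$. On $D$ we have $|\phi-R|\le3/r$.

Take copies $D_1,\dots,D_q$ of $D$, and glue the upper bank of $D_j$ to the lower bank of $D_{j+1}$ for $j<q$. The formula
$$v_1(z)=\Big(z,\ \frac{j+\phi(z)-R(z)}q\Big),\qquad z\in D_j,$$
defines a holomorphic map on the glued surface. After its four corners are rounded, it is a patch. On $D_j$ its second coordinate is within $3r$ of $j/q$. Let $v_2$ consist of the $q$ maps $z\mapsto(z,j/q)$ on $D'$.

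Let $K$ be the union of the following sets, together with segments that connect them: the closed $Cr$-neighborhoods of $bQ$ and of the $m$ segments $\{a_l\}\times[0,1]$, and the closed $C2^{-m}$-neighborhoods of the $q$ circles $\{|z|=4,\ w=j/q\}$. The $s$-content of $K$ is
$$O\big(mr^{s-1}+q\,2^{-m(s-1)}\big),$$
which tends to zero as $m\to\infty$.

The boundary curves of $v_1$ over the circles $|z|=4$ and $|z-a_l|=r$ correspond bijectively to the boundary curves of $v_2$, and corresponding curves are linearly homotopic in $K$. The patch $v_1$ has just one further boundary curve. It consists of the lower bank of $D_1$, a spiral about $z=1$, the upper bank of $D_q$, and a spiral about $z=0$. These four pieces follow the four sides of $Q$ to within $Cr$. So this curve is homotopic in $K$ to $bQ$ with one of its orientations, and we have the required expression for $bQ$. \qed

\pf{Proof of Theorem~\ref{dim}.} Each $\mathcal A_i$ contains a circle lying in a complex line, and $\Omega$ is simply connected. By Lemma~\ref{zip}, $\mathcal X$ is nonempty. Let $\mathcal O_k$ be the set of $\gamma\in\mathcal X$ such that $\gamma(t)\ne\gamma(t')$ whenever the distance from $t$ to $t'$ in $\T$ is at least $1/k$. Let $\mathcal T_k$ be the set of $\gamma\in\mathcal X$ whose $(1+1/k)$-content is less than $1/k$. These sets are open in $\mathcal X$. A curve that belongs to all of them is simple and has Hausdorff dimension one. It is therefore enough to show that they are dense.

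Fix $\gamma\in\mathcal X$ and a small $\ve>0$. Choose smoothly embedded curves $\sigma_i\in\mathcal A_i$ within $\ve$ of $\gamma$. After a small translation of one of the patches that they bound, we may assume that they are disjoint.

\emph{Density of $\mathcal O_k$.} Perturb the linear homotopy from $\sigma_1$ to $\sigma_2$, keeping its boundary fixed, to an immersion $H$ of the annulus with finitely many transverse interior double points. We may assume that their preimages lie over distinct points of $\T$. Remove each double point $H(t,s)=H(t',s')$ by the usual finger move: push a small disc about $(t',s')$ along the arc $H(\{t\}\times[0,s])$ and over its end. These arcs have diameter at most $3\ve$. We thus obtain an embedding $H$ with the same boundary and with $|H(t,s)-\gamma(t)|\le C\ve$. Its tracks over points at distance at least $1/k$ are a uniformly positive distance apart. Lemma~\ref{zip}, with $\delta$ small, gives a member of $\mathcal O_k$ within $C\ve$ of $\gamma$.

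\emph{Density of $\mathcal T_k$.} Divide $\T$ into intervals $[t_j,t_{j+1}]$ on which $\gamma$ varies by less than $\ve$. Let $a_j$ and $b_j$ be the restrictions of $\sigma_1$ and $\sigma_2$ to $[t_j,t_{j+1}]$, and let $e_j$ be the segment from $\sigma_1(t_j)$ to $\sigma_2(t_j)$. Apply Lemma~\ref{thin} to each loop $a_j^{-1}e_jb_je_{j+1}^{-1}$, with $s=1+1/k$. We obtain sets $K_j$, whose union we may take to have $s$-content less than $1/k$, and products of lassos $\alpha_{1,j}$ and $\alpha_{2,j}$. Move the base point of each lasso in $\alpha_{2,j}$ along $e_{j+1}$ to $\sigma_2(t_{j+1})$, and call the resulting product $\alpha'_{2,j}$. Then
$$a_j\alpha_{1,j}\simeq e_j\,(b_j\alpha'_{2,j})\,e_{j+1}^{-1}\quad\hbox{in }K_j,$$
with end points fixed.

By (iii), the concatenation of the paths $a_j\alpha_{1,j}$ belongs to $\mathcal A_1$, and that of the paths $b_j\alpha'_{2,j}$ belongs to $\mathcal A_2$. The displayed relations provide a homotopy between these two closed curves that has the track $e_j$ over $t_j$ and maps $[t_j,t_{j+1}]\times[0,1]$ into $K_j$. Lemma~\ref{zip}, with $\delta$ small, gives a member of $\mathcal T_k$ within $C\ve$ of $\gamma$.

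Baire's theorem now yields the curve. The last assertion of the theorem follows from Theorem~\ref{structure} and \eqref{sign}, after reversing the orientation of the curve if necessary. \qed

\noindent\emph{2020 Mathematics Subject Classification.} Primary 32E20; Secondary 32C30.

\noindent\emph{Key Words and Phrases.} Polynomial hull, simple closed curve, $p$-variation, logarithmic stability, Weil reciprocity, Hausdorff metric.

\end{document}
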